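\documentclass[10pt,letterpaper]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{An example of a non--algebraizable regular local ring of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

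\begin{abstract}
A complete local ring is called algebraizable if it is the completion of a local ring essentially of finite type over a field or a discrete valuation ring. By a theorem of Artin, isolated singularities over a perfect field have this property. We show that in mixed characteristic $(0,p)$ it fails for explicit regular rings of dimension two. We also determine which multiplicities of the special fibre allow a normal ring of dimension two, with perfect residue field, to be non--algebraizable: they are exactly the multiples of $p$ other than $p$ itself.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete noetherian local ring. We call $R$ \emph{algebraizable} if it is isomorphic to the completion of a local ring essentially of finite type over a field or a discrete valuation ring. This covers the completed local rings of all schemes of finite type over $\Z$ or $\Z_p$. Non--isolated singularities need not be algebraizable, as is shown by Whitney's family of lines with transcendentally related cross--ratios \cite{Whitney} and by examples of Gabber (see \cite{CdJ}). For isolated singularities the algebraization problem, first treated for hypersurfaces by Samuel \cite{Samuel}, was solved in equal characteristic by Artin \cite[Theorem 3.8]{Artin}. In particular, every normal surface singularity over a perfect field is algebraizable.

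Consider now mixed characteristic. Throughout, $k$ is a perfect field of characteristic $p>0$, $W$ is its ring of Witt vectors and $K=W[1/p]$. A complete local domain of dimension one and characteristic zero with residue field $k$ is finite over $W$, hence algebraizable. In dimension three one can place a hypersurface $f=0$ of Whitney's type in the special fibre of the regular ring $W\ps{x,y,z}/(p-f)$. The case that remains is dimension two, that of formal germs of normal arithmetic surfaces. Their algebraizability is well known when the special fibre is reduced. To our knowledge the general case has been open, even for regular rings, and we settle it here in the negative.

We borrow our strategy from Ram\'{\i}rez \cite{Ramirez}. He obtained a non--algebraizable germ of holomorphic foliation by storing infinitely many algebraically independent numbers in a formal normal form, and by observing that the reduction to normal form does not enlarge the field of definition. For us the role of the foliation is played by the prime number $p$, regarded as a function on the surface. Suppose it vanishes along a curve to an order divisible by $p$. Its expansion along the curve may then have a normal form containing a whole power series as an invariant. On an algebraic surface this normal form can be reached within a field of algebraic functions, and so the series can carry only a limited amount of transcendence. This leads to the following result.

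\begin{theorem}\label{thm:main}
Let $e>p$ be a multiple of $p$. Let $b(x)=\sum_{n\geq0} b_nx^n\in k\ps{x}$, and let $\tilde b\in W\ps{x}$ be any lift of $b$. Assume that the coefficients $b_n$ with $p\nmid n$ generate a field of infinite transcendence degree over $\Fp$ or, more generally, that the derivative $b'(x)$ is transcendental over $k(x)$. Then the two--dimensional complete regular local ring
\begin{equation}\label{eq:example}
R=W\ps{x,y}\Big/\Big(p-y^e\big(1+x^p\,y^{e+1}+\tilde b(x)\,y^{e+2}\big)\Big)
\end{equation}
is not algebraizable.
\end{theorem}

\begin{remark}
Suitable series exist over every $k$. For $b(x)=\sum_{n\geq1}x^{1+p\cdot n!}$ the derivative $\sum_{n\geq 1} x^{p\cdot n!}$ is transcendental by Liouville's argument. Thus, for every prime $p$, the ring
\[
\Z_p\ps{x,y}\Big/\Big(p-y^{2p}-x^py^{4p+1}-y^{4p+2}\sum_{n\geq1}x^{1+p\cdot n!}\Big)
\]
is not algebraizable. The obstruction is invisible on the special fibre: modulo $p^2$, the ring \eqref{eq:example} coincides with $W[p^{1/e}]\ps{x}$.
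\end{remark}

In the opposite direction, we prove that the hypothesis on $e$ is sharp, even among singular rings. By a \emph{surface germ} we mean a complete noetherian normal local domain $R$ of dimension two and characteristic zero with residue field $k$. It is canonically a $W$--algebra. Its \emph{multiplicities} are the orders of vanishing $e_1,\ldots,e_r$ of $p$ along the minimal primes $\p_1,\ldots,\p_r$ of $pR$. The ring \eqref{eq:example} has the single multiplicity $e$.

\begin{theorem}\label{thm:positive}
A surface germ is algebraizable provided that each of its multiplicities is either prime to $p$ or equal to $p$.
\end{theorem}

Both theorems pass through a criterion, Theorem \ref{thm:criterion}, which says that the algebraizability of any surface germ depends only on its completions along $\p_1,\ldots,\p_r$. The last step in the proof of this criterion combines a finite projection with a theorem of Elkik \cite{Elkik}. That method is taken from Gabber's partial algebraization theorem \cite[Expos\'e V]{ILO}, which algebraizes, after a finite extension, over a complete ring of dimension one less. The case of Theorem \ref{thm:positive} in which all multiplicities are prime to $p$ is close to the reduced case, by Abhyankar's lemma, and we claim no novelty for it. Our computations with powers of principal units are of a standard kind \cite[Chapter I]{FV}. The classification of complete discretely valued fields with imperfect residue field has been studied from another point of view by Kurihara \cite{Kurihara}.

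\section{Formal invariants of two--dimensional local fields}

By a \emph{two--dimensional local field} we mean a complete discretely valued field $L\supset K$ whose valuation ring $\OO$ contains $W$ and whose residue field is $\kappa=k'\ls{t}$, with $k'$ finite over $k$. We write $v$ for the normalized valuation, $\n$ for the maximal ideal of $\OO$, and $\bar a$ for the residue of $a\in\OO$. The field $\kappa$ always carries its $t$--adic topology.

\begin{definition}
An element $z\in\OO$ is \emph{separating} if $\bar z\notin\kappa^p$. For such $z$, let $F_z$ be the algebraic closure of $K(z)$ in $L$, and let $\kappa_z$ be the algebraic closure of $k(\bar z)$ in $\kappa$. The field $L$ is \emph{algebraizable} if $F_z$ contains a uniformizer of $L$ for some separating $z$.
\end{definition}

\begin{lemma}\label{lemma:Fz}
If $z$ is separating, then $\kappa_z$ is separable over $k(\bar z)$, is the residue field of $F_z$, and is dense in $\kappa$. Every element of $\kappa$ lies in $\kappa_z$ for some separating $z$.
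\end{lemma}

\begin{proof}
The element $\bar z$ is transcendental over $k$, so $z$ is transcendental over $K$ and $K(z)$ has residue field $k(\bar z)$. The $p$--basis $\bar z$ of $k(\bar z)$ is not a $p$--th power in $\kappa$, so $\kappa/k(\bar z)$ is separable. Hensel's lemma now shows that the residue field of $F_z$ is $\kappa_z$.

Among $\bar z^{-1}$ and the elements $\bar z-c$, $c\in k'$, choose one of positive $t$--adic valuation and call it $s$. Since $s\notin\kappa^p$, the extension $\kappa/k'\ls{s}$ is finite and separable. By Krasner's lemma it is generated by an element $\theta$ algebraic over $k'(s)$. The field $k'(s,\theta)\subset\kappa_z$ is dense in $\kappa$.

Finally, $k'$ lies in every $\kappa_z$. An element of $\kappa\smallsetminus k'$ has the form $a^{p^n}$ with $a\notin\kappa^p$, and we may take for $z$ a lift of $a$.
\end{proof}

Let $(R,\m)$ be a surface germ. Denote by $\OO_i$ the completion of the discrete valuation ring $R_{\p_i}$, by $L_i$ its fraction field and by $\kappa_i$ its residue field. The normalization of $R/\p_i$ is finite over $R/\p_i$ and has the form $k_i\ps{t}$ with $k_i/k$ finite. Hence $L_i$ is a two--dimensional local field in which $v(p)=e_i$, and $R/\p_i$ is open in $\kappa_i$.

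\begin{theorem}\label{thm:criterion}
A surface germ $R$ is algebraizable if and only if all the fields $L_1,\ldots,L_r$ are algebraizable. In that case $R$ is the completion of a local ring essentially of finite type over $W$.
\end{theorem}

We prove necessity now and leave sufficiency for Section \ref{sec:positive}.

\begin{proof}[Proof of necessity]
The ring $R$ contains no field. So suppose that $R=\widehat A$, with $A$ local and essentially of finite type over a discrete valuation ring $V$. The map $V\to R$ is then injective and local. Being of characteristic zero, $V$ is excellent, and so is $A$.

The field $k$ is finitely generated over the residue field $k_V$ of $V$, say of transcendence degree $d$. The formula $1=[k:k^p]=p^d\,[k_V:k_V^p]$ shows that $k_V$ is perfect and $k/k_V$ is finite. Thus $\widehat V\subset R$ is finite over $W(k_V)\subset W$, and $\Frac V$ is algebraic over $K$. By the dimension formula, $\Frac A$ has transcendence degree one over $\Frac V$.

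Fix $i$ and put $\p=A\cap\p_i$. By excellence the completion $R/\p R$ of $A/\p$ is reduced. As $\p_i$ is minimal over $\p R$, it follows that $A$ contains a uniformizer of $L_i$. The image of $A$ is dense in $R/\p_i$, while $\kappa_i^p$ is a proper closed subfield of $\kappa_i$. Hence $A$ also contains a separating element $z$. Comparing transcendence degrees gives $A\subset F_z$, so $L_i$ is algebraizable.
\end{proof}

We next describe the normal form. For the rest of this section and in the following one, $L$ is a two--dimensional local field such that $e=v(p)$ is a multiple of $p$ and $e>p$. Write $e=qe'$, with $q$ a power of $p$ and $p\nmid e'$. Put $\varepsilon=1$ if $q=2$, and $\varepsilon=0$ otherwise.

Let $s\in\n$ have valuation $j$, and put $s_1=(1+s)^{e'}-1\equiv e's\pmod{\n^{j+1}}$. In the binomial expansion of $(1+s)^e=(1+s_1)^q$, the term of degree $i$, $0<i<q$, has valuation at least $e+qj/p$ if $q/p$ divides $i$, and at least $2e+1$ otherwise. If $j>e'$, then $qj/p\geq e/p+q/p\geq3$; this is where the assumption $e>p$ is used. Therefore
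\begin{equation}\label{eq:power}
(1+s)^e\equiv1+s_1^{\,q}\quad
\begin{cases}
\pmod{\n^{e+1}}&\text{always},\\
\pmod{\n^{e+3}}&\text{if } v(s)>e'.
\end{cases}
\end{equation}

\begin{definition}
A uniformizer $y$ of $L$ is \emph{normalized} if
\[ p=y^e\,(1+w\,y^{e+1})\qquad\text{for some } w\in\OO. \]
\end{definition}

\begin{proposition}\label{prop:unique}
Let $y$ and $y'$ be normalized uniformizers, with associated elements $w$ and $w'$. There exist $\zeta,\gamma\in\OO$ with $\zeta^{e'}=1$ such that
\[ y'\equiv\zeta y\pmod{\n^3},\qquad w\equiv\zeta w'+\varepsilon\gamma^2y\pmod{\n^2}. \]
\end{proposition}

\begin{proof}
The unit $c=y'/y$ satisfies
\begin{equation}\label{eq:compare}
c^e\,(1+w'y'^{\,e+1})=1+wy^{e+1}.
\end{equation}
Hence $\bar c^{\,e'}=1$, and $c=\zeta(1+s)$ with $\zeta^{e'}=1$ and $s\in\n$. Moreover $(1+s)^e\equiv1\pmod{\n^{e+1}}$. By \eqref{eq:power} this forces $q\,v(s)>e$, so that $v(s)\geq e'+1\geq2$. This proves the first congruence, and it also gives $y'^{\,e+1}\equiv\zeta y^{e+1}\pmod{\n^{e+3}}$.

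Now $s_1^{\,q}\in\n^{e+q}$. If $q>2$ this element lies in $\n^{e+3}$. If $q=2$ it equals $\gamma^2y^{e+2}$, with $\gamma=s_1/y^{e'+1}\in\OO$. In both cases \eqref{eq:power} yields $c^e\equiv1+\varepsilon\gamma^2y^{e+2}\pmod{\n^{e+3}}$. Reducing \eqref{eq:compare} modulo $\n^{e+3}$ gives the second congruence.
\end{proof}

\begin{remark}\label{rmk:invariants}
For $X\in\OO$, the class of $X^p$ modulo $\n^2$ depends only on $\bar X$. So if $\bar w$ is a $p$--th power, we may write
\begin{equation}\label{eq:FNF}
w\equiv X^p+By\pmod{\n^2},
\end{equation}
and the residues $\bar X,\bar B\in\kappa$ are determined by $y$. By Proposition \ref{prop:unique} they are invariants of $L$, up to multiplication by roots of unity and, when $q=2$, the addition of a square to $\bar B$. These two functions on the special fibre take the place of the formal invariant used in \cite{Ramirez}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

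The main point is that the reduction to normal form can be performed in a small subfield of $L$.

\begin{lemma}\label{lemma:reduction}
Let $F\subset L$ be a subfield which contains a uniformizer of $L$ and whose residue field $\kappa_F$ is algebraically closed in $\kappa$. Let $y\in L$ be a normalized uniformizer satisfying \eqref{eq:FNF}. Then $\bar X\in\kappa_F$, and $\bar B-\varepsilon\bar\gamma^2\in\kappa_F$ for some $\gamma\in\OO$.
\end{lemma}

\begin{proof}
We first find a normalized uniformizer in $F$. Let $\pi\in F$ be any uniformizer. The residue of $(\pi/y)^e$ equals that of $\pi^e/p\in F$, so the residue of $\pi/y$ lies in $\kappa_F$. After multiplying $\pi$ by a unit of $F$, we may assume that $\pi=y(1+s)$ with $j=v(s)\geq1$.

Suppose that $j\leq e'$, and let $\tau$ be the residue of $s/\pi^j$. Since $qj\leq e$, formula \eqref{eq:power} gives
\[ \frac{\pi^e}{p}=\frac{(1+s)^e}{1+wy^{e+1}}\equiv1+s_1^{\,q}\pmod{\n^{qj+1}}. \]
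Thus $(e'\tau)^q$ is the residue of $(\pi^e/p-1)/\pi^{qj}\in F$, and consequently $\tau\in\kappa_F$. Lift $\tau$ to $\tilde\tau\in F$ and replace $\pi$ by $\pi(1-\tilde\tau\pi^j)$. This increases $j$. After finitely many steps we obtain $y'=y(1+s)\in F$ with $v(s)>e'$.

By \eqref{eq:power} the uniformizer $y'$ is normalized, and its associated element $w'=(p/y'^{\,e}-1)/y'^{\,e+1}$ belongs to $F$. Proposition \ref{prop:unique} applies with $\zeta=1$ and gives
\[ X^p+By\equiv w'+\varepsilon\gamma^2y\pmod{\n^2}. \]
In particular $\bar X^p=\bar w'\in\kappa_F$, so $\bar X\in\kappa_F$. Let $X_0\in F$ be a lift of $\bar X$. As $X_0^p\equiv X^p\pmod{\n^2}$, the element $(w'-X_0^p)/y'$ of $F$ has residue $\bar B-\varepsilon\bar\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let us check first that the first hypothesis on $b$ implies the second. If $b'$ is algebraic over $k(x)$, it is a root of a non--zero polynomial over $k_1[x]$, for some finitely generated field $k_1\subset k$. The automorphisms of $\bar k$ over $k_1$ permute the finitely many roots of this polynomial in $\bar k\ps{x}$. Hence all the coefficients $nb_n$ of $b'$ are algebraic over $k_1$, and they generate a field of finite transcendence degree.

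Assume then that $b'$ is transcendental. The equation defining $R$ is congruent to $p$ modulo $(p,x,y)^2$, so $R$ is regular of dimension two, with parameters $x$ and $y$. Furthermore $R/yR=k\ps{x}$, and $p$ is $y^e$ times a unit. So $R$ is a surface germ with a single associated field $L$, and $\kappa=k\ls{x}$. The uniformizer $y$ is normalized, with $w=x^p+\tilde b(x)y$. Its invariants are $\bar X=x$ and $\bar B=b(x)$.

Suppose that $R$ is algebraizable. By the part of Theorem \ref{thm:criterion} already proved, some $F_z$ contains a uniformizer of $L$. Lemmas \ref{lemma:Fz} and \ref{lemma:reduction} show that
\[ x\in\kappa_z\qquad\text{and}\qquad b-\varepsilon\bar\gamma^2\in\kappa_z \]
for some $\bar\gamma\in k\ls{x}$. Since $\kappa_z$ has transcendence degree one over $k$, it is the algebraic closure of $k(x)$ in $k\ls{x}$. This field is separable over $k(x)$ and is therefore stable under $d/dx$. The derivative of $\varepsilon\bar\gamma^2$ vanishes, because $\varepsilon=0$ unless $p=2$. We conclude that $b'$ is algebraic over $k(x)$, contrary to our assumption.
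\end{proof}

\begin{remark}
Every finite extension of $\Q_p$ is a completion of a number field. The proof above shows that the two--dimensional analogue is false. For finite $k$, the field $L$ is not algebraizable, so it is not one of the fields $L_i$ attached to a closed point of a normal arithmetic surface.
\end{remark}

\begin{remark}
The ring $R$ of Theorem \ref{thm:main} does not even receive a regular local homomorphism from a local ring $A$ essentially of finite type over a discrete valuation ring $V$. Suppose it did, and put $\p=A\cap yR$. Then $R/\p R$ is reduced, so $\p R=yR$. The map $A/\p\to k\ps{x}$ is regular, and $k\ls{x}$ is separable over $\kappa_0=\Frac(A/\p)$. Lemma \ref{lemma:reduction} therefore applies to the algebraic closure of $\Frac A$ in $L$, and shows that $x$ and $b-\varepsilon\bar\gamma^2$ are algebraic over $\kappa_0$.

As $x$ is not a unit of $k\ps{x}$, the ring $A/\p$ is not a field, so it has dimension one. The closed fibre of $A/\p\to k\ps{x}$ is then $k$. Thus $k$ is separable over the residue field of $A$, which must be perfect. As in the proof of necessity, that residue field is finite over $k_V$ and $k_V$ is perfect. Hence $k_V$ maps into $k\subset k\ps{x}$, and $\kappa_0$ has transcendence degree one over $k_V$. It follows again that $b'$ is algebraic over $k(x)$, a contradiction.
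\end{remark}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

Theorem \ref{thm:positive} is the combination of Theorem \ref{thm:criterion} with the next lemma.

\begin{lemma}\label{lemma:fields}
A two--dimensional local field $L$ is algebraizable if $e=v(p)$ is prime to $p$ or equal to $p$.
\end{lemma}

\begin{proof}
Let $y$ be a uniformizer and write $p=y^eu$. Suppose first that $p\nmid e$. By Lemma \ref{lemma:Fz} there are a separating $z$ and a unit $u_0\in F_z$ with $\bar u_0=\bar u$. Hensel's lemma gives $u/u_0=c^e$ for a unit $c$. The uniformizer $cy$ satisfies $(cy)^e=p/u_0$, so it lies in $F_z$.

Suppose now that $e=p$. If $u$ is separating, then $y\in F_u$ and we are done. Otherwise we rescale $y$ so that $\bar u=1$, and we write $u=1+wy^m$, where either $1\leq m\leq p$ and $w$ is a unit, or $m=p+1$ and $w\in\OO$. If $m=p$ and $w$ is separating, then $y\in F_w$. If $m=p$ and $\bar w=\bar c^{\,p}$, replacing $y$ by $y(1+cy)$ brings us to $m=p+1$. Two cases remain:
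\begin{enumerate}[(a)]
\item $1\leq m\leq p-1$ and $w$ is a unit;
\item $m=p+1$.
\end{enumerate}
Choose a separating $z$ with $\bar w\in\kappa_z$, and write $w=w_0+\delta y$ with $w_0\in F_z\cap\OO$ and $\delta\in\OO$. For an element $w_1\in F_z\cap\OO$ to be specified, consider
\[ f(Y)=Y^p\,(1+w_0Y^m+w_1Y^{m+1})-p\in F_z[Y]. \]
Put $j=1$ in case (a) and $j=2$ in case (b). Expanding, and using $p=y^p(1+w_0y^m+\delta y^{m+1})$, we find
\[ f\big(y(1+Ty^j)\big)=y^{p+m+1}g(T),\qquad g\in\OO[T],\qquad \bar g(T)=\alpha T+\eta T^p+\bar w_1-\bar\delta. \]
In case (a) we have $\alpha=m\bar w$, and $\eta$ is $1$ if $m=p-1$ and $0$ otherwise. In case (b) we have $\alpha=1$, and $\eta$ is $1$ if $p=2$ and $0$ otherwise.

Since $\alpha\neq0$, the additive map $T\mapsto\alpha T+\eta T^p$ has open image in $\kappa$. As $\kappa_z$ is dense, we can choose $w_1$ so that $\bar g$ has a root in $\kappa$. This root is simple, so it lifts to a root of $g$ in $\OO$. We obtain a uniformizer of $L$ which is a root of $f$ and hence belongs to $F_z$.
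\end{proof}

It remains to prove sufficiency in Theorem \ref{thm:criterion}. We begin by finding one element of $R$ that serves as an algebraic coordinate in all the fields $L_i$ at once.

\begin{lemma}\label{lemma:coordinate}
Let $R$ be a surface germ whose fields $L_i$ are all algebraizable. There exists $x\in\m\smallsetminus\bigcup_i\p_i$ such that, for each $i$, the algebraic closure of $K(x)$ in $L_i$ contains a uniformizer and has a dense residue field in $\kappa_i$.
\end{lemma}

\begin{proof}
For each $i$ choose a field $F_i=F_{z_i}\subset L_i$ containing a uniformizer $\pi_i$. Pick $x_0\in\m\smallsetminus\bigcup_i\p_i$, so that $R$ is finite over $W\ps{x_0}$. Extend $d/dx_0$ to $\Frac R$ and clear denominators. This gives a $W$--linear derivation $D\colon R\to R$ with $Dx_0\neq0$, which extends by continuity to each $\OO_i$ and $L_i$.

Choose $c\geq1$ such that $Dx_0\notin p^c\OO_i$ for all $i$. The ideals of $R$ are closed and $D\m^{N}\subset\m^{N-1}$. Hence there is $N\geq1$ such that every $x\in x_0+\m^N$ satisfies
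\begin{equation}\label{eq:open}
x\notin\p_i\quad\text{and}\quad Dx\notin p^c\OO_i\qquad\text{for all } i.
\end{equation}

We claim that $x\in x_0+\m^N$ can be chosen so that, for every $i$, it is congruent modulo $p^{c+2}\OO_i$ to some $x_i\in F_i$. For $j\geq0$ consider the ideal
\[ I_{i,j}=\m^N\cap\pi_i^j\OO_i\cap\bigcap_{l\neq i}p^{c+2}\OO_l\subset R. \]
Its localization at $\p_i$ is $\p_i^jR_{\p_i}$. The residues of the elements $a/\pi_i^j$, $a\in I_{i,j}$, therefore form a non--zero $R/\p_i$--submodule of $\kappa_i$, and such a submodule is open. Since $\kappa_{z_i}$ is dense, this submodule and $\kappa_{z_i}$ add up to $\kappa_i$. So if $x\in F_i+\pi_i^j\OO_i$, we can subtract from $x$ an element of $I_{i,j}$ to get $x\in F_i+\pi_i^{j+1}\OO_i$. This does not change $x$ modulo $p^{c+2}\OO_l$ for $l\neq i$. Starting from $x_0$ and treating the indices $i$ in turn, we obtain the claim in finitely many steps.

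Fix $i$. By \eqref{eq:open}, the $K$--linear derivation $\partial=(Dx)^{-1}D$ of $L_i$ satisfies $\partial x=1$ and $\partial^n\OO_i\subset p^{-cn}\OO_i$. As $x_i-x\in p^{c+2}\OO_i$, the Taylor series
\[ \sigma(a)=\sum_{n\geq0}\frac{(x_i-x)^n}{n!}\,\partial^n a,\qquad a\in\OO_i, \]
converges, its $n$--th term lying in $p^n\OO_i$. By the Leibniz rule, $\sigma$ is an endomorphism of the $W$--algebra $\OO_i$. It is the identity modulo $p$, so it is an automorphism, and $\sigma(x)=x_i$.

The field $\sigma^{-1}(F_i)$ has transcendence degree one over $K$. It contains $x$ and a uniformizer, and its residue field is $\kappa_{z_i}$. Finally, $x$ is transcendental over $K$, so $\sigma^{-1}(F_i)$ is algebraic over $K(x)$.
\end{proof}

We shall use the following result.

\begin{theorem}[{\cite[Th\'eor\`eme 5]{Elkik}}]\label{thm:Elkik}
Let $(B_0,I)$ be a noetherian henselian pair and let $B$ be the $I$--adic completion of $B_0$. Every finite $B$--algebra which is \'etale outside $V(IB)$ is isomorphic to $S_0\otimes_{B_0}B$, for some finite $B_0$--algebra $S_0$ which is \'etale outside $V(I)$.
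\end{theorem}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:criterion}]
Take $x$ as in Lemma \ref{lemma:coordinate}. The ring $R$ is finite over $P=W\ps{x}$. Put $Q=\Frac P$ and $E=\Frac R$, and let $\widehat Q$ be the completion of $Q$ for the valuation of the prime $pP$. Then $\widehat Q$ has residue field $k\ls{x}$, and $E\otimes_Q\widehat Q=\prod_iL_i$.

Consider the subfield of $L_i$ generated over $\widehat Q$ by the elements algebraic over $K(x)$. It is complete and contains a uniformizer. Its residue field is dense in $\kappa_i$, and also closed, being a finite extension of $k\ls{x}$. So this subfield is all of $L_i$. Consequently there is a finite Galois extension $M$ of $K(x)$ such that every $L_i$ embeds over $\widehat Q$ into the compositum $M\widehat Q$.

Let $P_0\subset P$ be the henselization of $W[x]_{(p,x)}$, and put $Q_0=\Frac P_0$. The ring $P_0$ is excellent and henselian, with completion $P$. Hence the integral closure of $P_0$ in a finite extension of $Q_0$ is a finite henselian local $P_0$--algebra whose completion is a normal domain. This gives the following fact.
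\begin{enumerate}
\item[$(*)$] If $N/Q_0$ is a finite field extension and $C$ is the integral closure of $P_0$ in $N$, then $N\otimes_{Q_0}Q$ is a field, and $C\otimes_{P_0}P$ is the integral closure of $P$ in that field.
\end{enumerate}

Embed $M$ in an algebraic closure of $E$. Let $B_0$ be the integral closure of $P_0$ in $MQ_0$. By $(*)$, the ring $B=B_0\otimes_{P_0}P$ is the integral closure of $P$ in $MQ$. Let $S$ be the integral closure of $B$ in $ME$.

The completion of $MQ$ at any prime of $B$ above $pP$ is isomorphic to $M\widehat Q$, and $E\otimes_QM\widehat Q$ is a product of copies of $M\widehat Q$. All such primes therefore split completely in $S$. So the locus where $S$ is not \'etale over $B$ has a closed image in $\Spec P$ which does not contain the point $pP$. Choose a non--unit $h\in P\smallsetminus pP$ vanishing on this image. By Weierstrass preparation we may assume that $h\in W[x]$ is a distinguished polynomial.

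The rings $W[x]/(h^n)$ are finite and local over $W$, and hence complete. It follows that $P_0/h^nP_0=P/h^nP$ for all $n$. Thus $P$ is the $h$--adic completion of $P_0$, and $B$ is the $h$--adic completion of $B_0$. We may now apply Theorem \ref{thm:Elkik} to the pair $(B_0,hB_0)$ and the algebra $S$. Passing to fraction fields, we get $ME\cong N\otimes_{Q_0}Q$ for a finite extension $N$ of $Q_0$.

Let $\widetilde N$ be a Galois closure of $N/Q_0$. By $(*)$, the algebra $\widetilde N\otimes_{Q_0}Q$ is a Galois field extension of $Q$ with the same group as $\widetilde N/Q_0$. Its intermediate field $E$ is therefore of the form $E_0\otimes_{Q_0}Q$, with $E_0\subset\widetilde N$. Applying $(*)$ once more, we see that $R\cong R_0\otimes_{P_0}P$ for a finite $P_0$--algebra $R_0$.

Finally, $P_0$ is a filtered union of local rings essentially \'etale over $W[x]_{(p,x)}$, each with completion $P$. The algebra $R_0$ is obtained by base change from a finite algebra $A$ over one of them. Then $A$ is essentially of finite type over $W$ and its completion is $R$. In particular $A$ is local, and $R$ is algebraizable.
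\end{proof}

\end{document}
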